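\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\title{$\mathbb{A}^1$-homology of arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{motivic homotopy theory}
\subjclass[2020]{Primary 14F42; Secondary 13J15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\pr}{{\mathrm{pr}}}
\newcommand{\A}{{\mathbb{A}^1}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
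\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}

\begin{document}

\begin{abstract}
We describe all $\mathbb{A}^1$-homology sheaves of any scheme of finite type over any field by means of an explicit complex of free abelian groups.
Its generators are morphisms defined on punctured \'etale neighborhoods of closed subsets of algebraic simplices.
For the zeroth homology of a smooth proper variety, the description reduces to Koizumi's formula in terms of $R$-equivalence.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an arbitrary field.
Morel \cite{Mor05,Mor12} attached to a $k$-scheme $X$ its $\A$-homology sheaves $H_n^\A(X)$.
They are defined through a localization $L_\A$ of the derived category of Nisnevich sheaves, and the definition does not say what their sections are.
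For a smooth proper variety $X$, Koizumi \cite[Theorem 4.5]{Koi} proved that $H_0^\A(X)$ is the free abelian sheaf on the birational sheaf $\pi_0^{br}(X)$ of Asok-Morel \cite{AM}.
In particular
\begin{equation}\label{koizumi}
H_0^\A(X)(F)\cong \Zbb[X(F)/R]
\end{equation}
for every finitely generated separable extension $F/k$.
This sharpened a result of Asok-Haesemeyer \cite{AH}, and had been obtained by Shimizu \cite{Shi} assuming resolution of singularities.
Maity \cite[Theorem 3.6.15]{Mai} has since extended it to singular proper schemes and their motivic colimits.
These results concern degree zero and depend on properness.
Already for $\Gm$ the answer has a different shape, namely $\Zbb\oplus\mathbf{K}_1^{MW}$ \cite{Mor12}.

In this paper we remove properness, smoothness and the restriction on the degree.
For a closed subset $C$ of a connected regular affine $k$-scheme $Y$, let $Y^h_C$ be the henselization of $Y$ along $C$ and put $Y^\circ_C=Y^h_C\setminus C$.
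A \emph{germ} on $Y$ with values in $X$ is a pair $(C,g)$, where $g\colon Y^\circ_C\to X$ is a $k$-morphism; we call $C$ its \emph{support}.
Let $\Gcal(X)(Y)$ be the free abelian group on the germs whose support is connected and different from $Y$.
It is contravariant in $Y$: a germ with disconnected support counts as the sum of its components, and the germ with support $Y$ counts as zero.
Evaluating on the algebraic simplices, we obtain a chain complex.

\begin{theorem}[see Theorem \ref{main}]\label{intro1}
Let $X$ be a scheme of finite type over a field $k$.
If $U$ is the spectrum of a local ring of a smooth variety over $k$, then for all $n$ there is a natural isomorphism
$$
H_n^\A(X)(U)\cong H_{n+1}\bigl(\Gcal(X)(\Delta^\bullet_U)\bigr).
$$
More precisely, the complex $V\mapsto \Gcal(X)(\Delta^\bullet_V)[-1]$ is Zariski locally quasi-isomorphic to $L_\A\Zbb(X)$.
\end{theorem}

Thus $\Gcal(X)$ does for $\A$-homology what the Suslin complex does for motives \cite{MVW}, and what framed correspondences do for $\mathbb{P}^1$-spectra \cite{GP}.
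Those two theories rest on transfers, which are not available here.
In degree zero we get the following extension of \eqref{koizumi}.
For a closed point $x$ of the line $\Delta^1_F$, let $K_x$ be the fraction field of the henselian local ring at $x$.

\begin{theorem}[see Corollary \ref{degree0}]\label{intro2}
Let $X$ be a scheme of finite type over $k$ and $F/k$ a finitely generated separable extension.
Then $H_0^\A(X)(F)$ has a presentation with one generator for each pair $(x,\gamma)$, where $x\in\Delta^1_F$ is a closed point and $\gamma\in X(K_x)$, and one relation for each germ supported on a closed point or a connected curve of the plane $\Delta^2_F$.
\end{theorem}

The proof has two geometric ingredients.
Call $(N,D)$ a \emph{standard pair} if $N$ is an affine \'etale neighborhood of a closed subset $D\subset\Abb^d_k$ not containing the origin.
In Section \ref{sec:moving} we prove a moving lemma, based on the approximation of a germ in $\Abb^d$ by a rational map.
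It shows that $X\mapsto\Gcal(X)(\Delta^\bullet_U)$ satisfies excision for standard pairs.
The second ingredient says that there are enough of these.

\begin{theorem}[see Theorem \ref{presentation}]\label{intro3}
Let $V$ be a smooth affine variety and $C\subsetneq\Abb^n_V$ a closed subset.
Every point of $V$ has an open neighborhood $V'$ such that $(\Abb^n_{V'},C\cap\Abb^n_{V'})\to(\Abb^n_V,C)$ factors through a standard pair.
\end{theorem}

This is a relative of Gabber's presentation lemma \cite{CHK,HK}; the difference is that we do not shrink in the direction of $\Abb^n$.
In Section \ref{sec:strict} we deduce that excision for standard pairs forces the cohomology sheaves of an $\A$-invariant complex to be strictly $\A$-invariant.
Applying this to the Pontryagin dual of the complex of germs gives Theorem \ref{intro1}.

The use of \'etale neighborhoods of supports is borrowed from Voevodsky's framed correspondences.
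Our passage from sets of germs to groups of germs follows the linearization theorem of Garkusha-Neshitov-Panin \cite[Theorem 1.2]{GNP}.
Other borrowed ideas are indicated where they occur.

\subsection*{Notations}
Let $\Sm_k$ be the category of smooth separated $k$-schemes of finite type; its connected objects are called smooth varieties.
Connected spaces are nonempty.
A \emph{smooth local scheme} is the spectrum of the local ring at a point of a smooth variety.
A closed subset $C$ carries its reduced structure, and $J_C$ denotes its ideal.

A \emph{presheaf} is a presheaf of abelian groups on $\Sm_k$ taking finite disjoint unions to products.
It is extended by colimits to filtered limits of smooth schemes with affine transition maps.
The presheaf $\Zbb(X)$ has the value $\Zbb[X(V)]$ on a smooth variety $V$.
Sheaves and cohomology refer to the Nisnevich topology unless stated otherwise.
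A complex $M$ of presheaves is \emph{$\A$-invariant} if $M(V)\to M(\Abb^1_V)$ is always a quasi-isomorphism.
We write $M_C(Y)$ for the homotopy fiber of $M(Y)\to M(Y\setminus C)$.

A \emph{pair} $(V,C)$ consists of a smooth affine scheme and a closed subset.
A morphism of pairs $f\colon (V',C')\to(V,C)$ must satisfy $f^{-1}(C)=C'$.
It is an \emph{\'etale neighborhood} if $f$ is \'etale and $C'\cong C$; we then identify $C'$ with $C$.
We use the following property of an affine henselian pair $(S,C)$ \cite[Tag 09ZH]{Stacks}:
\begin{equation}\label{hensel}
\Gamma(S,\Fcal)=\Gamma(C,\Fcal|_C)\quad\text{for every \'etale sheaf of sets $\Fcal$ on $S$}.
\end{equation}

\section{The complex of germs}

In this section $Y$ ranges over smooth affine schemes and affine spaces over smooth local schemes.
The scheme $Y^h_C$ is noetherian and regular, and its connected components correspond to those of $C$.
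For a presheaf $A$ put
$$
\Rcal(A)(Y)=\bigoplus_C A(Y^h_C),\qquad \Gcal(A)(Y)=\bigoplus_C A(Y^\circ_C),
$$
where $C$ runs over the connected closed subsets of $Y$.
A morphism $f\colon Y'\to Y$ acts by pulling back to the components of $f^{-1}(C)$.
Both functors commute with passage to the limit over the open neighborhoods of a point of the base.
For $A=\Zbb(X)$ we write $\Rcal(X)$ and $\Gcal(X)$; the latter is the functor of the introduction.

For a complex $M$ of presheaves, let $\Zcal(M)$ be the homotopy fiber of $\Rcal(M)\to\Gcal(M)$, so that
$$
\Zcal(M)(Y)=\bigoplus_C M_C(Y^h_C).
$$
For connected $Y$, the summand $C=Y$ gives a natural map $M\to\Zcal(M)$.

If $\Phi$ is a contravariant functor of $Y$ with values in complexes, $\Phi(\Delta^\bullet_U)$ denotes the direct sum total complex.
A \emph{homotopy} is a natural map $\Phi(Y)\to\Psi(Y\times\A)$.
By the prism decomposition of $\Delta^n\times\A$, its values at $0$ and $1$ induce chain homotopic maps $\Phi(\Delta^\bullet_U)\to\Psi(\Delta^\bullet_U)$ \cite[Lemma 2.18]{MVW}.
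We denote the coordinate of the factor $\A$ by $\lambda$.

\begin{lemma}\label{acyclic}
Let $U$ be a smooth local scheme.
\begin{enumerate}
\item For any presheaf $A$, the complex $\Rcal(A)(\Delta^\bullet_U)$ is acyclic. Hence $\Gcal(A)(\Delta^\bullet_U)[-1]\to\Zcal(A)(\Delta^\bullet_U)$ is a quasi-isomorphism.
\item For $X\in\Sm_k$, the map $\Gcal(X\times\A)(\Delta^\bullet_U)\to\Gcal(X)(\Delta^\bullet_U)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Pullback along $(Y\times\A)^h_{C\times 0}\to Y^h_C$ is a homotopy from the identity of $\Rcal(A)$ to zero.
For (2), use the homotopy $(C,(g,a))\mapsto(C\times\A,(g,\lambda a))$.
\end{proof}

\begin{lemma}\label{recognition}
Let $M$ be an $\A$-invariant complex of presheaves and $U$ a smooth local scheme.
Suppose that $M_C(Y)\to M_C(Y^h_C)$ is a quasi-isomorphism for all $Y=\Abb^n_U$ and all closed $C\subset Y$.
Then $M(U)\to\Zcal(M)(\Delta^\bullet_U)$ is a quasi-isomorphism.
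\end{lemma}

\begin{proof}
Order the set of all closed subsets of $Y$ by declaring $C\leq C'$ if $C$ is an open subset of $C'$.
Extension by zero makes $C\mapsto M_C(Y^h_C)$ a functor on this poset.
Its bar construction is
$$
B_p(Y)=\bigoplus_{(C,E_1,\dots,E_p)}M_C(Y^h_C),
$$
where the sum is over tuples of pairwise disjoint closed subsets, standing for the chains $C\leq C\cup E_1\leq\cdots$.
The functor is a direct sum, indexed by the connected closed subsets $C_0$, of functors that are constant on $\{C\geq C_0\}$ and zero elsewhere.
Therefore $B_\bullet\to\Zcal(M)$ is a resolution, and it is natural in $Y$.

The degeneracy $B_0\to B_p$ is a homotopy equivalence.
Its inverse forgets the $E_i$, and the homotopy is $(C,E_i)\mapsto(C\times\A,E_i\times0)$.
It follows that $B_0(\Delta^\bullet_U)\to\Zcal(M)(\Delta^\bullet_U)$ is a quasi-isomorphism.

By assumption we may replace $B_0$ by $B(Y)=\bigoplus_C M_C(Y)$, the sum being over all closed subsets.
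The inclusion $M\to B$ of the summand $C=Y$ is a homotopy equivalence.
Its inverse forgets supports, and the homotopy pulls back to $Y\times\A$ and enlarges the support to $(C\times\A)\cup(Y\times0)$.
Finally $M(U)\to M(\Delta^\bullet_U)$ is a quasi-isomorphism by $\A$-invariance.
\end{proof}

\section{A moving lemma}\label{sec:moving}

Fix a smooth local scheme $U$ and an \'etale neighborhood $\pi\colon(N,D)\to(\Abb^d,D)$ with $0\notin D$.
The goal of this section is the following.

\begin{theorem}\label{excision}
The map $\Gcal(N)/\Gcal(N\setminus D)\to\Gcal(\Abb^d)/\Gcal(\Abb^d\setminus D)$ induces a quasi-isomorphism on $\Delta^\bullet_U$.
\end{theorem}

Here $Y$ denotes an affine space over $U$.
Germs take values in $N$ and may have any closed subset as support.
A germ $(C,g)$ is \emph{regular} if $g$ extends to $Y^h_C$, and it \emph{avoids $D$} if $g^{-1}(D)=\emptyset$.
It is \emph{admissible} if each of its connected components is regular or avoids $D$.

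Suppose that $C\neq Y$.
Since $\Ocal(Y)$ is factorial, the union of the irreducible components of $C$ of codimension one has a reduced equation $h$.
We have $J_C\subset(h)$, and by normality
\begin{equation}\label{poles}
\Ocal(Y^\circ_C)=\Ocal(Y^h_C)[1/h].
\end{equation}

We need two ways of deforming a germ.
The first is a form of the Newton lemma of Tougeron and Elkik \cite{Elk}.

\begin{lemma}\label{newton}
Let $(C,g)$ be a germ on $Y$.
For $m$ large enough and every $v\in J_C^m\Ocal(Y^h_C)^d$, there is a unique germ $(C\times\A,g_v)$ on $Y\times\A$ with $\pi g_v=\pi g+\lambda v$ and $g_v|_{\lambda=0}=g$.
It is admissible if $(C,g)$ is.
\end{lemma}

\begin{proof}
We may assume that $C$ is connected and $C\neq Y$.
Uniqueness holds because $\pi$ is \'etale and separated, while $(Y\times\A)^\circ_{C\times\A}$ is connected and meets $\lambda=0$.

Put $J=J_C$, $S=\Ocal(Y^h_C)$ and $\widetilde S=\Ocal((Y\times\A)^h_{C\times\A})$.
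Write $N=\{p(y,z)=0\}\subset\Abb^d\times\Abb^s$, with $s$ equations whose Jacobian matrix $\Theta=\partial p/\partial z$ is invertible on $N$ \cite[Tag 00U9]{Stacks}.
By \eqref{poles}, $g=(y_0,z_0)$ has entries in $S[1/h]$.
Taylor's formula shows that for large $a$ the system of polynomials
$$
q(v',w)=h^{-a}\,\Theta(g)^{-1}p(y_0+h^{2a}v',\,z_0+h^aw)
$$
has coefficients in $S$, and that $q(0,w)=w+(\text{terms of degree}\geq2)$.
If $m>2a$, then $v'=\lambda v/h^{2a}$ has entries in $J\widetilde S$.
So $q(v',w)=0$ has a unique solution $w$ with entries in $J\widetilde S$, and it vanishes at $\lambda=0$.
Put $g_v=(y_0+\lambda v,z_0+h^aw)$.

If $g$ is regular, then $\pi g+\lambda v$ lifts to $N(\widetilde S)$ by \eqref{hensel}, so $g_v$ is regular by uniqueness.
Suppose that $g$ avoids $D$, and let $f_i$ be equations of $D$.
Choose $c$ so that the polynomials $h^cf_i(y_0+y)$ in $y$ have coefficients in $S$.
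The elements $h^cf_i(y_0)$ have no common zero outside $C$, so they generate an ideal containing some $J^b$.
They are congruent to $h^cf_i(y_0+\lambda v)$ modulo $J^m\widetilde S$.
If $m>b$, the latter elements generate an ideal containing $J^b\widetilde S$ by Nakayama's lemma.
Thus $g_v$ avoids $D$.
\end{proof}

\begin{lemma}\label{enlarge}
Let $(C,g)$ be a germ on $Y$ such that $\pi g$ is induced by a morphism $y\colon Y\setminus C\to\Abb^d$, and put $C'=C\cup y^{-1}(D)$.
There is a unique lift $\widetilde g\colon Y^h_{C'}\setminus C\to N$ of $y$ that induces $g$.
The germ
$$
\bigl((C\times\A)\cup(C'\times1),\ \widetilde g\circ\pr\bigr)
$$
on $Y\times\A$ restricts to $(C,g)$ at $\lambda=0$ and to a germ avoiding $D$ at $\lambda=1$.
It is admissible if $(C,g)$ is.
\end{lemma}

\begin{proof}
For $S$ \'etale over $Y$, let $\Fcal(S)$ be the set of lifts of $y$ to $N$ over the inverse image of $Y\setminus C$.
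This is an \'etale sheaf, and its restriction to $C'\setminus C$ is the final sheaf because $\pi$ is an isomorphism over $D$.
The germ $g$ is a section of $\Fcal$ on an \'etale neighborhood of $C$.
By Nisnevich descent it glues with the unique section over $C'\setminus C$ to a section of $\Fcal|_{C'}$.
Now \eqref{hensel} gives the existence and uniqueness of $\widetilde g$.
The assertions on $\lambda=0,1$ are clear.

Suppose that $C=C_1\sqcup C_2$, where $g$ avoids $D$ along $C_1$ and is regular along $C_2$.
Since $Y^h_{C_1}\to Y$ is flat, the closure of $y^{-1}(D)$ misses $C_1$.
Hence $C'=C_1\sqcup C_2'$ with $C_2'=C_2\cup y^{-1}(D)$ closed.
The coordinates of $\widetilde g$ on $Y^h_{C_2'}\setminus C_2$ extend over $Y^h_{C_2}$, hence over $Y^h_{C'_2}$ by Nisnevich descent.
So the displayed germ avoids $D$ along $C_1\times\A$ and is regular along the rest of its support.
\end{proof}

These deformations will depend on choices that are not additive in the support.
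We therefore work first with simplicial sets.
For a finite pointed set $K$, let $\Scal(K)_n$ be the set of germs on $\Delta^n_U$ with a coloring of the connected components of the support by elements of $K\setminus\{*\}$.
This defines a simplicial set $\Scal(K)$.
It is functorial in $K$, where components whose color is sent to $*$ are deleted.
Let $\Scal'(K)$ be the simplicial subset of admissible germs.

Fix a color $j$.
For a simplex $\sigma$ on $Y=\Delta^n_U$, let $(C,g)$ be its part of color $j$ and $E$ the support of the remaining part.
For $m\geq1$, an \emph{$m$-approximation} of $\sigma$ is a pair
$$
y\in J_E^m\Ocal(Y\setminus C)^d,\qquad v\in J_C^m\Ocal(Y^h_C)^d
$$
such that $y=\pi g+v$ on $Y^\circ_C$.
It restricts to an $m$-approximation of each face.

\begin{lemma}\label{approx}
Let $\Lambda$ be a finite set of simplices of $\Scal(K)$ that is closed under taking faces.
For every $m$, the simplices in $\Lambda$ have $m$-approximations compatible with the face maps.
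\end{lemma}

\begin{proof}
First consider a single simplex, and put $\mathfrak a=J_{C\cup E}$.
We claim that its $m$-approximations form a torsor under $(\mathfrak a^m)^d$.
This is trivial if $C=Y$.
Otherwise write $\pi g=w/h^a$ by \eqref{poles}, with $w\in\Ocal(Y^h_C)^d$.
Choose $w'\in (J_E^m)^d$ congruent to $w$ modulo $J_C^{m+a}$.
Then $y=w'/h^a$ and $v=(w'-w)/h^a$ form an $m$-approximation.
By Nisnevich descent, the difference of two $m$-approximations comes from an element of $\Ocal(Y)^d$, whose entries lie in $J_C^m\cap J_E^m=\mathfrak a^m$.
This proves the claim.

Now let $n$ be the largest dimension of a simplex in $\Lambda$.
By induction, the simplices of smaller dimension have compatible $m'$-approximations, with $m'\geq m$ as large as we like.
Take any $m'$-approximation of an $n$-simplex $\sigma\in\Lambda$.
On the face $\partial_iY$ it differs from the chosen one by a vector with entries in $(\sqrt{\mathfrak a\Ocal(\partial_iY)})^{m'}$.
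These differences are compatible, so they define an element of $\Ocal(\partial Y)^d$.
By the Artin-Rees lemma for $\Ocal(\partial Y)\subset\prod_i\Ocal(\partial_iY)$, its entries lie in $\mathfrak a^m\Ocal(\partial Y)$ once $m'$ exceeds a bound depending only on $\Lambda$ and $m$.
Lift it to $(\mathfrak a^m)^d$ and correct the approximation of $\sigma$ accordingly.
\end{proof}

\begin{lemma}\label{moving}
The inclusion $\Scal'(K)\subset\Scal(K)$ induces an isomorphism on integral homology.
\end{lemma}

\begin{proof}
Number the colors $1,2,\dots$, and let $\Scal^{j}\subset\Scal(K)$ consist of the germs that are admissible in the colors $\leq j$.
It suffices to show that $H_*(\Scal^{j-1},\Scal^j)=0$.
A relative cycle involves only a finite set $\Lambda$ of simplices, which we take to be closed under faces.
Choose compatible $m$-approximations for the color $j$, with $m$ so large that Lemma \ref{newton} applies to all of $\Lambda$.

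For $\sigma\in\Lambda$, deform the part $(C,g)$ of color $j$ by Lemma \ref{newton}.
At $\lambda=1$ we reach a germ $(C,g')$ with $\pi g'=y$.
Deform this by Lemma \ref{enlarge} to a germ avoiding $D$.
The supports stay disjoint from $E\times\A$, because $y$ vanishes on $E$ and $0\notin D$.
We may therefore keep the other colors constant during both deformations.

By the uniqueness assertions, both deformations are compatible with faces.
They stay in $\Scal^{j-1}$, they stay in $\Scal^j$ if $\sigma\in\Scal^j$, and the second one ends in $\Scal^j$.
The prism decomposition now shows that the relative cycle is a boundary.
\end{proof}

Let $\Gcal'(N)\subset\Gcal(N)$ be spanned by the admissible germs.

\begin{lemma}\label{linear}
The inclusion $\Gcal'(N)(\Delta^\bullet_U)\subset\Gcal(N)(\Delta^\bullet_U)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $G_n$ be the free abelian group on all germs on $\Delta^n_U$ with connected support, including the one with support $\Delta^n_U$.
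Let $G'_n$ be spanned by the admissible ones.
Our two complexes are the quotients of $G'_\bullet$ and $G_\bullet$ by the same constant simplicial group $\Zbb$, so it suffices to compare $G'_\bullet$ and $G_\bullet$.

Let $S^r$ be the simplicial $r$-sphere, $r\geq2$.
By Lemma \ref{moving}, the inclusion of bisimplicial sets $\Scal'(S^r)\subset\Scal(S^r)$ is a homology isomorphism.
For fixed $n$, the simplicial set $\Scal(S^r)_n$ is the union of the products $(S^r)^\Sigma$, where $\Sigma$ runs over the finite sets of connected germs with pairwise disjoint supports.
Its realization has a cell structure with one $0$-cell, one $r$-cell for each connected germ, and no other cell of dimension $<2r$.
So its reduced homology in degrees $<2r$ is $G_n$, placed in degree $r$.
A face map sends the sphere of a germ diagonally to the product of the spheres of the components of its restriction, and hence induces the face map of $G_\bullet$.
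The spectral sequence of the bisimplicial set gives $H_i(G_\bullet)\cong\widetilde H_{r+i}(\Scal(S^r))$ for $i<r$.
The same holds for $G'_\bullet$ and $\Scal'(S^r)$, and $r$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excision}]
The group $\Rcal(N)(Y)$ is free on the pairs $(C,g)$ with $C$ connected and $g\colon Y^h_C\to N$.
Let $\Rcal(N,D)$ be spanned by those with $g^{-1}(D)\subset C$, and $\Tcal(N,D)$ by those with $g^{-1}(D)=C$.
Comparing bases, we find
$$
\Rcal(N)/\Rcal(N,D)\cong\Gcal'(N)/\Gcal(N\setminus D).
$$
The inclusion $\Tcal(N,D)\subset\Rcal(N,D)$ is a homotopy equivalence.
Its inverse shrinks the support to $g^{-1}(D)$, and the homotopy uses the support $(g^{-1}(D)\times\A)\cup(C\times0)$ and the morphism $g\circ\pr$.
Together with Lemmas \ref{acyclic} and \ref{linear}, this identifies $\Gcal(N)/\Gcal(N\setminus D)$ with $\Tcal(N,D)[1]$ on $\Delta^\bullet_U$, up to quasi-isomorphism.
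The same applies to $(\Abb^d,D)$, compatibly with $\pi$.
Finally $\Tcal(N,D)\to\Tcal(\Abb^d,D)$ is an isomorphism by \eqref{hensel}.
\end{proof}

\section{A presentation theorem}

Let $F$ be a field and $b\geq1$.
A \emph{$b$-path} is a tuple $\gamma\in F[\xi]^e$ of monic polynomials whose degrees satisfy $m_i>b\,m_{i-1}$, where $m_0=1$.
Distinct monomials of degree $\leq b$ in $\xi,\gamma_1,\dots,\gamma_e$ have distinct degrees in $\xi$.
Hence, as in Nagata's proof of Noether normalization, if $p\neq0$ has degree $\leq b$, then $p(\xi,\gamma(\xi))$ is nonzero, and its degree and leading coefficient depend only on $p$ and the $m_i$.

\begin{lemma}\label{sieve}
Let $F$ be finite and $\Sigma\subset\Gm\times\Abb^e$ a closed subset over $F$ of dimension $<e$.
Suppose that for each closed point $\xi\in\Gm$ we are given $a_\xi\in F(\xi)^e$ with $(\xi,a_\xi)\notin\Sigma$.
Then for all $b,c$ there is a $b$-path $w$ whose graph misses $\Sigma$, such that $w(0)=0$ and $w(\xi)=a_\xi$ whenever $\deg\xi\leq c$.
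\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial.
Consider the projection to $\Gm\times\Abb^{e-1}$.
The locus $\Sigma_1$ over which $\Sigma$ contains the whole fiber is closed of dimension $<e-1$, and contains none of the images of the points $(\xi,a_\xi)$.
Enlarge $c$ so that the other fibers of $\Sigma$ have at most $c$ points.
Enlarge $b$ so that a nonzero polynomial of degree $\leq b$ vanishes on the image of $\Sigma$.
Choose $w_1,\dots,w_{e-1}$ by the induction hypothesis for $\Sigma_1$.

Only finitely many closed points $\xi$ now impose a condition on $w_e(\xi)$.
If $\deg\xi\leq c$, the prescribed value is allowed.
If $\deg\xi>c$, at most $c$ elements of $F(\xi)$ are forbidden, so some value is allowed.
The Chinese remainder theorem gives a monic $w_e$ of large degree with these values and with $w_e(0)=0$.
\end{proof}

\begin{lemma}\label{path}
Let $F$ be any field and $0\neq p\in F[y_1,\dots,y_e]$.
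Let $\Sigma\subset\Abb^e_F$ be a closed subset of codimension $\geq2$ that contains $\{p=\partial p/\partial y_1=0\}$ and misses some $F$-point.
For every $a\in F^e$ and every $b$ there is a $b$-path $\gamma$ such that
\begin{enumerate}
\item $\gamma(0)=a$ and $\gamma'(0)=\mathbf e_1=(1,0,\dots,0)$;
\item no $\xi\in\overline F^\times$ satisfies $\gamma(\xi)\in\Sigma$ or is a multiple root of $p\circ\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F$ is infinite.
We may assume $b\geq3$, and we consider the $b$-paths
$$
\gamma=a+\xi\mathbf e_1+\xi^2c+\xi^3c'+(\xi^{m_1},\dots,\xi^{m_e}),\qquad c,c'\in\Abb^e.
$$
For $\xi\neq0$, the map $(c,c')\mapsto(\gamma(\xi),\gamma'(\xi))$ is an isomorphism.
The value must avoid $\Sigma\times\Abb^e$ and the tangent bundle of $\{p=0\}\setminus\Sigma$, both of dimension $\leq2e-2$.
As $\xi$ varies, the bad pairs $(c,c')$ thus form a set of dimension $<2e$, and there is a good $F$-point.

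Suppose that $F$ is finite of characteristic $\ell$.
As in \cite{Poo}, we fix the derivative by using $\ell$-th powers: put $\gamma=a+\xi\mathbf e_1+(w_1^\ell,\dots,w_e^\ell)$.
Then $\gamma'=\mathbf e_1$, so a multiple root $\xi$ of $p\circ\gamma$ satisfies $\gamma(\xi)\in\Sigma$.
The endomorphism $(\xi,w)\mapsto(\xi,a+\xi\mathbf e_1+w^\ell)$ of $\Gm\times\Abb^e$ is finite, and bijective on points over finite fields.
It remains to apply Lemma \ref{sieve} to the inverse image of $\Gm\times\Sigma$.
\end{proof}

\begin{lemma}\label{base}
Let $V$ be a smooth affine variety, $u\in V$ and $0\neq z\in\Ocal(V)$.
There exist
\begin{enumerate}
\item an affine open subset $B$ of an affine space $Q$ over $k$ with $0\notin B$, and $0\neq h\in\Ocal(Q)$ with $\{h=0\}\subset B$;
\item a finite \'etale morphism $B'\to B$ with $\Ocal(B')=\Ocal(B)[\xi]$, and a closed subset $Z\subset B'$ mapping isomorphically onto the reduced scheme $\{h=0\}$;
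\item a morphism $r\colon B'\to V$ such that $r^*z$ is invertible outside $Z$, and a section $i\colon V'\to Z$ of $r$ over an affine open neighborhood $V'$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We are free to shrink $V$ around $u$.
We may assume that $V$ is standard \'etale over an affine space \cite[Tag 00UE]{Stacks}, hence open in a hypersurface of $\Abb^e$ whose equation is monic in $y_1$.
Translate $y_1$ so that $y_1(u)\neq0$, and replace it by its inverse.
Then $V$ is open in an integral hypersurface $H=\{p=0\}$, where $p(0)\neq0$ and $\partial p/\partial y_1$ is invertible on $V$.

Apply Lemma \ref{path} over $F=k(u)$, with $\Sigma$ the base change of $H\setminus V[1/z]$, with $a=u$ and with $b\geq\deg p$.
We get a path $\gamma_0$.
It is an $F$-point of the affine space $P_1$ over $k$ of tuples of monic polynomials of the same degrees.
The scheme
$$
P_1'=\{(\gamma,\xi)\in P_1\times\A\mid p(\gamma(\xi))=0\}
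$$
is finite flat over $P_1$.
The morphism $r(\gamma,\xi)=\gamma(\xi)$ exhibits it as the product of $H$ and an affine space, so it is integral.
Its fiber over $\gamma_0$ is \'etale and maps into $V$, and $\xi\cdot r^*z$ vanishes on this fiber only at the rational point $\xi=0$.
Hence $\gamma_0$ has an affine open neighborhood $B_1\subset P_1$ over which $P'_1$ is \'etale and maps into $V$, and over which $Z_1=\{\xi\cdot r^*z=0\}\to B_1$ is a closed immersion, by Nakayama's lemma.
The image of $Z_1$ has pure codimension one.
Let $h_1$ be an equation of its closure in $P_1$.

Lift the nonconstant coefficients of $\gamma_0$ to a neighborhood $V'$ of $u$, and take the inclusion $V'\to\Abb^e$ as constant term.
For small $V'$ this gives $i_1\colon V'\to B_1$ such that $(i_1,0)\colon V'\to Z_1$ is a section of $r$.
It remains to arrange (1).

The set $\Sigma_1=\{h_1=0\}\setminus B_1$ has codimension $\geq2$ in $P_1$.
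Apply Lemma \ref{path} in $P_1$, with $p=1$, $a=\gamma_0$ and $b\geq\deg h_1$.
We get a path $\Gamma_0$ over $F$ that starts at $\gamma_0$ and misses $\Sigma_1$.
Let $P_2$ be the affine space over $k$ of paths of the same degrees.
The paths meeting $\Sigma_1$ form a closed subset of $P_2$, since $\{h_1(\Gamma(\xi))=0\}$ is finite over $P_2$.
Choose $\delta\in\Ocal(P_2)$ vanishing on this subset, with $\delta(\Gamma_0)\neq0$.
On $Q=P_2\times\A$ put $s=\lambda\,\delta(\Gamma)$, and define
$$
\rho\colon\{s\neq0\}\to P_1\setminus\Sigma_1,\qquad\rho(\Gamma,\lambda)=\Gamma(s^{-1}-1).
$$
Let $B=\rho^{-1}(B_1)$ and $h=s^c\rho^*h_1$, where $c$ is the degree of $h_1\circ\Gamma$.
Then $h$ is a polynomial whose restriction to $\{s=0\}$ is a nonzero constant.
So $\{h=0\}\subset B$, and clearly $0\notin B$.
Let $B'$ and $Z$ be the inverse images of $P_1'$ and $Z_1$ over $B$.
Finally lift $\Gamma_0$ to $\Gamma\colon V'\to P_2$ with constant term $i_1$.
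For small $V'$, the morphism $(\Gamma,\delta(\Gamma)^{-1})$ lifts $i_1$ along $\rho$, and this gives $i$.
\end{proof}

\begin{theorem}\label{presentation}
Let $V$ be a smooth affine variety, $u\in V$, $n\geq0$, and $C\subsetneq\Abb^n_V$ a closed subset.
There is an affine open neighborhood $V'$ of $u$ such that the morphism of pairs $(\Abb^n_{V'},C\cap\Abb^n_{V'})\to(\Abb^n_V,C)$ factors through a standard pair.
\end{theorem}

\begin{proof}
Since $(V,C)$ is a retract of $(\Abb^1_V,\Abb^1_C)$, we may assume $n\geq1$.
After an automorphism of $\Abb^n$, we can write $\Abb^n=T\times\A$, with last coordinate $t$, so that $C$ is annihilated by a polynomial in $t$ with leading coefficient $0\neq z\in\Ocal(V)$.
Apply Lemma \ref{base} to $z$, and let $C_1\subset B'\times T\times\A$ be the inverse image of $C$.
We will embed an open part of $C_1$ into $Q\times T\times\A$ by translating the sheets of $B'\to B$ away from each other in the direction of $t$.

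Some power $h^a$ is divisible by $r^*z$.
So the substitution $\tau=h^at$ maps $C_1$ into a closed subscheme $W\subset B'\times T\times\A$ that is finite over $B'\times T$.
The zero set of $h$ on $B'$ is a disjoint union $Z\sqcup Z'$.
Subtracting from $\xi$ a function on $B$, we obtain a generator $x$ of $\Ocal(B')$ such that
$$
\phi=x/h^{a+1}
$$
is regular on $B'\setminus Z'$.
The function $x$ separates the points of each geometric fiber of $B'\to B$ and vanishes on $Z$.
Hence it is invertible along $Z'$.

Consider the pairs of points $(b_1,t',\tau_1)$, $(b_2,t',\tau_2)$ of $W$ over the same point of $B\times T$ with
\begin{equation}\label{collision}
b_1\neq b_2,\qquad x(b_1)-x(b_2)=h\cdot(\tau_2-\tau_1).
\end{equation}
Since $B'\to B$ is \'etale, they form a closed subset of $W\times_{B\times T}W$.
Its image in $B\times T$ is closed and misses $\{h=0\}$.
Choose $\epsilon\in\Ocal(Q\times T)$ with $\epsilon\equiv1\bmod h$ that vanishes on this image and on $(Q\setminus B)\times T$.
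Choose $c$ so that on $C_1\cap\{h\epsilon\neq0\}$ the function $\epsilon^c(t+\phi)$ is integral over $\Ocal(Q\times T)[1/h]$.

Let $N_0$ be the open subset $\{\epsilon\neq0\}$ of $(B'\setminus Z')\times T\times\A$.
It is affine, as $Z'$ is a Cartier divisor.
Writing $b$ for the image of $b'\in B'$ in $B$, define an \'etale morphism
$$
\pi\colon N_0\to Q\times T\times\A,\qquad\pi(b',t',t)=(b,\,t',\,t+\phi+\epsilon^{-c-1}).
$$
We claim that $\pi$ is a closed immersion on $C_2=N_0\cap(C_1\cup(Z\times T\times\A))$.

Suppose that two distinct geometric points of $C_2$ have the same image.
Their images $b_1,b_2$ in $B'\setminus Z'$ are distinct, so $h\neq0$ there and both points lie on $C_1$.
Then \eqref{collision} holds, contradicting $\epsilon\neq0$.
Thus $\pi|_{C_2}$ is unramified and universally injective, and it remains to prove that it is proper.

Let $\Vcal$ be a valuation ring, and let $(b',t',t)$ be a point of $C_2$ over its fraction field whose image is a $\Vcal$-point.
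If $\epsilon$ is not a unit of $\Vcal$, then $h$ is a unit and the point lies on $C_1$.
So $\epsilon^c(t+\phi)\in\Vcal$, which forces $\epsilon^{-1}\in\Vcal$, a contradiction.
Hence $\epsilon$ is a unit, $t+\phi\in\Vcal$, and $b'$ extends to a $\Vcal$-point of $B'$.
Suppose that its center lies on $Z'$.
Then the given point is not over $Z$, so it lies on $C_1$ and $\tau=h^at\in\Vcal$.
It follows that $x/h=h^a(t+\phi)-\tau\in\Vcal$, which is absurd because $x$ is a unit and $h$ is not.
So the center is outside $Z'$, and $\phi,t\in\Vcal$.
This proves the claim.

Since $\pi$ is \'etale, $\pi^{-1}(\pi(C_2))$ is the disjoint union of $C_2$ and a closed subset $C_3$.
Let $N$ be obtained from $N_0$ by inverting a function equal to $1$ on $C_2$ and to $0$ on $C_3$.
Then $(N,C_1\cap N)$ is an \'etale neighborhood of the closed subset $D=\pi(C_1\cap N)$, and $0\notin D$ because $0\notin B$.
As $N$ contains $Z\times T\times\A$, the morphisms $i$ and $r$ give the required factorization.
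\end{proof}

\section{Strict \texorpdfstring{$\Abb^1$}{A1}-invariance}\label{sec:strict}

A complex $M$ of presheaves satisfies \emph{standard excision} if $M_D(\Abb^d)\to M_D(N)$ is a quasi-isomorphism for every \'etale neighborhood $(N,D)\to(\Abb^d,D)$ with $0\notin D$.
In this section $M$ is an $\A$-invariant complex satisfying standard excision, $P$ is one of its cohomology presheaves, and $A$ is the sheafification of $P$.

For complexes with full Nisnevich descent the results below are known; see \cite{CHK,Mor05} and \cite[Section 10]{Pan}.
The version we need is in the spirit of the strict invariance theorems of Voevodsky \cite[Theorem 13.8]{MVW} and Morel \cite[Theorem 5.46]{Mor12}, but we use neither.

\begin{lemma}\label{local_excision}
Let $U$ be a smooth local scheme or the henselization of one, and $C\subsetneq Y=\Abb^n_U$ a closed subset.
Then $M_C(Y)\to M_C(Y^h_C)$ is a quasi-isomorphism, $P(Y)\to P(Y\setminus C)$ is injective, and there is an exact sequence
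\begin{equation}\label{MV}
0\to P(Y)\to P(Y\setminus C)\oplus P(Y^h_C)\to P(Y^\circ_C)\to0.
\end{equation}
\end{lemma}

\begin{proof}
For a standard pair, evaluation at $0$ shows that $M(\Abb^d)\to M(\Abb^d\setminus D)$ is injective on cohomology.
So standard excision gives an exact sequence
\begin{equation}\label{MVstandard}
0\to P(\Abb^d)\to P(\Abb^d\setminus D)\oplus P(N)\to P(N\setminus D)\to0,
\end{equation}
and $P(N)\to P(N\setminus D)$ is injective.

The henselian case follows from the other by a limit argument.
So let $U=\Spec\Ocal_{V,u}$, and extend $C$ to $\Abb^n_V$.
Let $\Abb^n_{V'}\to N\to\Abb^n_V$ be as in Theorem \ref{presentation}.
An element of $P(\Abb^n_V)$ that vanishes outside $C$ vanishes on $N$, hence on $\Abb^n_{V'}$.
Next, an \'etale neighborhood $S$ of $C$ in $\Abb^n_V$ pulls back to an \'etale neighborhood $N'$ of $D$ in $N$, and $M_D(N)\to M_D(N')$ is a quasi-isomorphism.
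So the cohomology of the cone of $M_C(\Abb^n_V)\to M_C(S)$ dies on restriction to $V'$.
Taking the colimit over $V$ and $S$ proves the first two assertions, for all cohomology presheaves of $M$.
Together they give \eqref{MV}.
\end{proof}

\begin{lemma}\label{H0}
The sheaf $A$ is $\A$-invariant, and $P(U)=A(U)$ for every smooth local scheme $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{local_excision} with $n=0$, a section of $A$ that vanishes generically is zero, and $P(U)\to A(U)$ is injective.
So $\A$-invariance can be checked over a function field $F$.
A section of $A$ on $Y=\Abb^1_F$ comes generically from $P(Y\setminus C)$ for some finite $C$.
Its image in $P(Y^\circ_C)=A(Y^\circ_C)$ comes from $P(Y^h_C)=A(Y^h_C)$.
By \eqref{MV} the section comes from $P(Y)=P(F)$, as required.

Let $V$ be a smooth affine variety, $u\in V$ and $a\in A(V)$.
Then $a$ comes from $P$ outside some $C\subsetneq V$.
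Take a factorization $V'\to N\to V$ of $(V,C)$ near $u$ as in Theorem \ref{presentation}.
By \eqref{MVstandard}, the pullback of $a$ to $N\setminus D$ is a sum $a_0+a_1$ with $a_0\in P(\Abb^d\setminus D)$ and $a_1\in P(N)$.
Since $A$ is a sheaf, $a_0$ and $a|_N-a_1$ glue to an element of $A(\Abb^d)=P(k)$.
Hence $a|_N$ comes from $P(N)$, and $a|_{V'}$ comes from $P(V')$.
\end{proof}

The next proof follows the pattern of Quillen's solution of Serre's problem \cite{Qui}, with a local statement of Horrocks type at its center.

\begin{theorem}\label{strict}
The sheaf $A$ is strictly $\A$-invariant, and $H^q(U,A)=0$ for $q>0$ and every smooth local scheme $U$.
\end{theorem}

\begin{proof}
Let $q>0$, and suppose that $H^q(\Abb^d,A)=0$ for all $d$.
A class in $H^q(\Abb^n_V,A)$ vanishes generically, so it has support in some $C\subsetneq\Abb^n_V$.
By Theorem \ref{presentation} and excision for $A$, it is locally on $V$ a pullback from an affine space.
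Thus $H^q(\Abb^n_U,A)=0$ for all $n\geq0$ and all smooth local $U$, and also for their henselizations.
In particular $R^q\pr_*A=0$ for every projection $\pr\colon\Abb^1_V\to V$.
By the Leray spectral sequence, it is therefore enough to prove $H^q(\Abb^d,A)=0$ for all $q>0$ and all $d$.

We use induction on $q$ and then on $d$, the case $d=0$ being trivial.
A class $\alpha\in H^q(\Abb^d,A)$ has support in a hypersurface $W$.
After an automorphism, $W$ is finite over $\Abb^{d-1}$.
By Lemma \ref{H0} and the induction hypotheses, $H^q(\Abb^d,A)$ injects into $H^0(\Abb^{d-1},R^q\pr_*A)$.
So we must show that $\alpha$ vanishes on $Y=\Abb^1_U$, where $U$ is the henselization of $\Abb^{d-1}$ at a point.

Write again $W$ for the inverse image of $W$ in $Y$.
As $W$ is finite over $U$, the scheme $S=Y^h_W$ is the disjoint union of the henselizations of $Y$ at the closed points of $W$.
Hence $H^q(S,A)=0$, and by excision $\alpha$ is the Mayer-Vietoris boundary of some $\sigma\in H^{q-1}(S\setminus W,A)$.

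Let $\eta$ be a generic point of the closed fiber of $S\to U$.
It lies outside $W$, and $\Spec\Ocal_{S,\eta}$ is a filtered limit of smooth local schemes.
If $q>1$, then $\sigma$ vanishes on $\Spec\Ocal_{S,\eta}$ by induction.
If $q=1$, then $\sigma$ comes from $P$ there, by Lemma \ref{H0}.
We can therefore find $f\in\Ocal(S)$, vanishing on $W$ but at no such $\eta$, such that on the complement of $W'=\{f=0\}$ the class $\sigma$ is zero if $q>1$ and comes from $P$ if $q=1$.

On an \'etale neighborhood where $f$ is defined, its zero scheme is quasi-finite over $U$ at the closed points of $W$.
Since $U$ is henselian, it follows that $W'$ is finite over $U$.
By Nakayama's lemma $W'\to Y$ is a closed immersion, and $S=Y^h_{W'}$.
Now $\alpha$ is also the Mayer-Vietoris boundary of $\sigma|_{S\setminus W'}$.
This settles the case $q>1$.
If $q=1$, then \eqref{MV} writes $\sigma|_{S\setminus W'}$ as the sum of a section on $S$ and a section on $Y\setminus W'$, so its boundary is zero.
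\end{proof}

\section{Main result}

For a presheaf $A$, let $A\to L$ be a morphism to a K-injective complex of sheaves representing the $\A$-localization of the sheafification of $A$ \cite[Corollary 6.19]{Mor12}.
Let $H_n^\A(A)$ be the $n$-th homology sheaf of $L$.
By definition $H_n^\A(X)=H_n^\A(\Zbb(X))$, so the following contains Theorem \ref{intro1}.

\begin{theorem}\label{main}
Let $k$ be a field and $A$ a presheaf on $\Sm_k$.
For every smooth local scheme $U$, the maps
$$
\Gcal(A)(\Delta^\bullet_U)[-1]\longrightarrow\Zcal(A)(\Delta^\bullet_U)\longrightarrow\Zcal(L)(\Delta^\bullet_U)\longleftarrow L(U)
$$
are quasi-isomorphisms.
Consequently $H_n^\A(A)$ is the Zariski sheaf associated with the functor $V\mapsto H_{n+1}(\Gcal(A)(\Delta^\bullet_V))$ on smooth affine schemes.
\end{theorem}

\begin{proof}
Fix $U$, and write $Z(M)=\Zcal(M)(\Delta^\bullet_U)$.
By Lemmas \ref{recognition} and \ref{local_excision},
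\begin{equation}\label{key}
M(U)\to Z(M)\text{ is a quasi-isomorphism}
\end{equation}
for every $\A$-invariant complex $M$ satisfying standard excision.
This applies to $L$ and settles the third map.
The first map is covered by Lemma \ref{acyclic}.
It remains to treat $Z(A)\to Z(L)$.

Define a complex of presheaves by
$$
I(X)=\Hom\bigl(Z(\Zbb(X)),\Qbb/\Zbb\bigr).
$$
It lies in cohomological degrees $\geq-1$.
Each term of $Z$ is a colimit-preserving functor on presheaves.
By the Yoneda lemma we therefore have, for every complex $M$ of presheaves,
\begin{equation}\label{dual}
\Hom^\bullet(M,I)\cong\Hom\bigl(Z(M),\Qbb/\Zbb\bigr).
\end{equation}
The complex $I$ is $\A$-invariant and satisfies standard excision, by Lemma \ref{acyclic} and Theorem \ref{excision}.

Let $I^\sharp$ be a bounded below injective resolution of the sheafification of $I$.
Its cohomology sheaves are strictly $\A$-invariant by Theorem \ref{strict}, so $I^\sharp$ is $\A$-local.
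By Lemma \ref{H0}, Theorem \ref{strict} and the hypercohomology spectral sequence, $I(U)\to I^\sharp(U)$ is a quasi-isomorphism.
Since \eqref{key} applies to both $I$ and $I^\sharp$, the map $Z(I)\to Z(I^\sharp)$ is a quasi-isomorphism.
By \eqref{dual}, so is $\Hom^\bullet(I^\sharp,I)\to\Hom^\bullet(I,I)$.
Lifting the identity of $I$, we see that $I$ is a retract of $I^\sharp$ up to chain homotopy.

As $I^\sharp$ is K-injective and $\A$-local, the map $\Hom^\bullet(L,I^\sharp)\to\Hom^\bullet(A,I^\sharp)$ is a quasi-isomorphism.
The same then holds for the retract $I$.
By \eqref{dual} again, $Z(A)\to Z(L)$ is a quasi-isomorphism.

The three maps are defined on all smooth affine schemes $V$ and are natural in $V$.
Since $H_n(L(U))=H_n^\A(A)(U)$ by Lemma \ref{H0}, the last assertion follows.
\end{proof}

Let $\partial_i\colon\Delta^1_F\to\Delta^2_F$ $(i=0,1,2)$ denote the sides of the triangle.

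\begin{corollary}\label{degree0}
Let $X$ be a scheme of finite type over $k$ and $F/k$ a finitely generated separable extension.
Then $H_0^\A(X)(F)$ is the abelian group with generators $[x,\gamma]$, for closed points $x\in\Delta^1_F$ and $\gamma\in X(K_x)$, and relations
$$
\sum_{i\colon\partial_i(\Delta^1_F)\not\subset C}(-1)^i\sum_{x\in\partial_i^{-1}(C)}[x,\,g\circ\partial_i]=0.
$$
Here $C$ runs over the closed points and connected closed curves in $\Delta^2_F$, and $g$ over the $k$-morphisms $(\Delta^2_F)^\circ_C\to X$.
\end{corollary}

\begin{proof}
We have $\Gcal(X)(\Delta^0_F)=0$, so Theorem \ref{main} identifies $H_0^\A(X)(F)$ with the cokernel of $\Gcal(X)(\Delta^2_F)\to\Gcal(X)(\Delta^1_F)$.
\end{proof}

The theorem also measures the difference between $\A$-homology and the naive homology $H_n^{\mathrm{nv}}(X)(U)$ of the simplicial set $X(\Delta^\bullet_U)$.
Let $\Qcal(X)$ be the cokernel of $\Rcal(X)\to\Gcal(X)$.
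It is free on those generators of $\Gcal(X)$ that do not extend across their support.

\begin{corollary}\label{naive}
Let $X$ be a separated scheme of finite type over $k$ and $U$ a smooth local scheme.
There is a long exact sequence
$$
\cdots\to H_n^{\mathrm{nv}}(X)(U)\to H_n^\A(X)(U)\to H_{n+1}\bigl(\Qcal(X)(\Delta^\bullet_U)\bigr)\to H_{n-1}^{\mathrm{nv}}(X)(U)\to\cdots.
$$
\end{corollary}

\begin{proof}
Since $X$ is separated, the kernel of $\Rcal(X)\to\Gcal(X)$ is $\Zbb(X)$.
This gives an exact triangle $\Zbb(X)\to\Zcal(\Zbb(X))\to\Qcal(X)[-1]$, and we apply Theorem \ref{main}.
\end{proof}

\begin{remark}
Let us see how \eqref{koizumi} appears.
If $X$ is smooth and proper, then $\Qcal(X)(\Delta^1_F)=0$ by the valuative criterion.
By Corollary \ref{naive}, the map
$$
\Zbb[X(F)/R]=H_0^{\mathrm{nv}}(X)(F)\to H_0^\A(X)(F)
$$
is surjective.
The canonical morphism $H_0^\A(X)\to\Zbb(\pi_0^{br}(X))$ of \cite{AH} provides a left inverse, since $\pi_0^{br}(X)(F)=X(F)/R$ \cite[Theorem 6.2.1]{AM}.
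This morphism of strictly $\A$-invariant sheaves is thus bijective on all function fields, hence an isomorphism.
That is Koizumi's theorem.
\end{remark}

\begin{thebibliography}{MVW}

\bibitem[AH]{AH}
A.~Asok and C.~Haesemeyer, \emph{Stable $\mathbb{A}^1$-homotopy and $R$-equivalence}, J. Pure Appl. Algebra \textbf{215} (2011), 2469--2472.

\bibitem[AM]{AM}
A.~Asok and F.~Morel, \emph{Smooth varieties up to $\mathbb{A}^1$-homotopy and algebraic $h$-cobordisms}, Adv. Math. \textbf{227} (2011), 1990--2058.

\bibitem[CHK]{CHK}
J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn, \emph{The Bloch-Ogus-Gabber theorem}, Algebraic $K$-theory (Toronto, 1996), Fields Inst. Commun. \textbf{16}, Amer. Math. Soc., 1997, 31--94.

\bibitem[Elk]{Elk}
R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[GNP]{GNP}
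G.~Garkusha, A.~Neshitov and I.~Panin, \emph{Framed motives of relative motivic spheres}, Trans. Amer. Math. Soc. \textbf{374} (2021), 5131--5161.

\bibitem[GP]{GP}
G.~Garkusha and I.~Panin, \emph{Framed motives of algebraic varieties (after V.~Voevodsky)}, J. Amer. Math. Soc. \textbf{34} (2021), 261--313.

\bibitem[HK]{HK}
A.~Hogadi and G.~Kulkarni, \emph{Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. \textbf{759} (2020), 265--289.

\bibitem[Koi]{Koi}
J.~Koizumi, \emph{Zeroth $\mathbb{A}^1$-homology of smooth proper varieties}, arXiv:2101.04951.

\bibitem[Mai]{Mai}
D.~Maity, \emph{Birational algebraic topology}, arXiv:2606.22887.

\bibitem[MVW]{MVW}
C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. \textbf{2}, Amer. Math. Soc., 2006.

\bibitem[Mor05]{Mor05}
F.~Morel, \emph{The stable $\mathbb{A}^1$-connectivity theorems}, $K$-Theory \textbf{35} (2005), 1--68.

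\bibitem[Mor12]{Mor12}
F.~Morel, \emph{$\mathbb{A}^1$-algebraic topology over a field}, Lecture Notes in Math. \textbf{2052}, Springer, 2012.

\bibitem[Pan]{Pan}
I.~Panin, \emph{Nice triples and a moving lemma for motivic spaces}, arXiv:1707.01755.

\bibitem[Poo]{Poo}
B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem[Qui]{Qui}
D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem[Shi]{Shi}
Y.~Shimizu, \emph{Universal birational invariants and $\mathbb{A}^1$-homology}, arXiv:2002.05918.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
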